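\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\title{Infinitely Many Symmetric Consecutive Collision Orbits in the Restricted Three-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the planar circular restricted three-body problem with an arbitrary mass ratio. We first show that the bounded part of every regular energy level below the second critical value is, after regularization, of contact type. We then bound the gaps in the action spectrum of symmetric collision chords. As a consequence, for all but countably many energies below or slightly above the first critical value, each primary has infinitely many geometrically distinct symmetric consecutive collision orbits that do not meet this primary between their endpoints. No assumption on periodic collision orbits is needed. At least two such orbits exist on every regular level in this range.
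\end{abstract}

\noindent\textbf{Keywords:} Celestial Mechanics $\cdot$ Reeb Dynamics $\cdot$ Minimax Methods $\cdot$ Birkhoff Regularization

\medskip
\noindent\textbf{Mathematics Subject Classification:} 70F16 $\cdot$ 70F07 $\cdot$ 37J51

\section{Introduction}

In the planar circular restricted three-body problem, a massless body is attracted by two primaries that revolve on circles. In a rotating frame the system is autonomous, and it is reversible under the reflection in the axis through the primaries. Let $c_1<c_2$ be the first two critical values of its Hamiltonian. Below $c_1$ each primary has its own bounded Hill region. Between $c_1$ and $c_2$ the two regions are joined by a neck, and above $c_2$ the body is no longer confined. We are interested in \emph{consecutive collision orbits}, which are ejected from a primary and later collide with it, and especially in those that are symmetric under the reflection.

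The regularized energy levels are of contact type below and slightly above $c_1$ by \cite{AFKP12}. For sufficiently small mass ratios, Liu and Salom\~ao \cite{LS26} reach $c_2$. Below $c_1$, Frauenfelder and Zhao \cite{FZ19} proved that there is a periodic collision orbit or there are infinitely many consecutive collision orbits, and Ruck \cite{Ruc24} treated the symmetric ones. Kang and Ruck \cite{KR25} proved the symmetric alternative slightly above $c_1$ and deduced that there are at least two symmetric orbits for generic parameters. Bro\'ci\'c and Frauenfelder \cite{BF25} gave another approach through wrapped Floer homology. For very negative energies, perturbative methods produce any prescribed finite number of orbits \cite{LL88,MORS23}. Colin, Hryniewicz and Rechtman \cite{CHR25} obtain infinitely many geometrically distinct Reeb chords from a suitable Birkhoff section, but their theorem does not concern symmetric chords, and such sections are known here only for special parameters.

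The Floer-theoretic arguments count chords of the regularized flow, and these may pass through further collisions. Infinitely many chords can therefore lie on a single trajectory, periodic or not. We call a consecutive collision orbit \emph{primitive} if it does not meet its primary between its endpoints. The distinction matters: the rotating Kepler problem has exactly two primitive symmetric orbits on each bounded level. Our main result shows that almost all levels behave differently once both masses are positive.

\medskip
\noindent\textbf{Theorem A.} {\it For every mass ratio $\mu\in(0,1)$ there is $\epsilon>0$ such that the following hold for each primary.
\begin{enumerate}
\item[(i)] For all but countably many energies $c<c_1+\epsilon$, there are infinitely many geometrically distinct primitive symmetric consecutive collision orbits.
\item[(ii)] For every $c<c_1+\epsilon$ with $c\ne c_1$, there are at least two such orbits.
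\item[(iii)] For every $c<c_2$ with $c\neq c_1$, the regularized bounded part of the energy level is of contact type. It carries a periodic symmetric collision orbit or infinitely many geometrically distinct symmetric consecutive collision orbits.
\end{enumerate}}

\noindent These statements are proved in Corollaries \ref{cor:contact}, \ref{cor:alt}, \ref{cor:two} and \ref{cor:inf}. Part (i) replaces the two generic orbits of \cite{KR25} by infinitely many, part (ii) removes the genericity, and part (iii) extends their alternative to all regular levels below $c_2$. Above $c_1$ a primitive orbit, like the chords in \cite{KR25}, may pass through the \emph{other} primary. Even so, (i) gives infinitely many symmetric orbits with no intermediate collision at all, see Remark \ref{rem:end}. We do not know whether the countable set in (i) can be dropped, or whether $\epsilon$ can be taken to be $c_2-c_1$.

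We now describe the proof. The contact property comes from an explicit inequality in elliptic coordinates, Proposition \ref{prop:ineq}. In Proposition \ref{prop:gap} we show by a symmetric minimax argument that every interval of a certain length $e$ contains the action of a chord from the collision circle to the axis. On the other hand, every such chord has action greater than some $s>0$. The key estimate, Proposition \ref{prop:key}, is $e<2s$. It holds because the Coriolis force makes retrograde circles cheaper than collision loops.

Suppose that there were only finitely many primitive symmetric orbits. All chords would then lie on finitely many trajectories. The non-periodic ones contribute a sparse set of actions. The periodic ones almost close up simultaneously at suitable large values of the action, and around these values the spectrum has gaps of length almost $2s$, which is impossible. This argument works unless the orbit ejected straight towards the other primary collides again. We control that orbit by analytic continuation in the energy.

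Several ideas are borrowed. Continuing an axial collision orbit analytically is the method of \cite{KR25}, where the mass ratio varies. The minimax scheme combines the symmetric mountain pass \cite{AR73} with Struwe's monotonicity argument \cite{Str90}, in the form given in \cite{Abb13,Ass16}. Simultaneous recurrence of finitely many periodic orbits is familiar from \cite{LZ02}, and the analysis near the Lagrange point follows \cite{Con68}.

\section{Regularization and the Contact Property}

We call the primaries the Earth and the Moon, with masses $m=\mu$ and $m'=1-\mu$. It suffices to treat the Earth, since $\mu$ is arbitrary. Identify the plane with $\C$, put the Earth at $0$ and the Moon at $-1$, and write $r=r_1=|q|$ and $r_2=|q+1|$. Solutions of energy $c$ satisfy
\begin{equation}\label{eq:motion}
\ddot q+2i\dot q=\nabla w,\qquad |\dot q|^2=2w,
\end{equation}
where, with $\phi(r)=1/r+r^2/2$ and $h=-c-m'-m'^2/2$,
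\begin{equation}\label{eq:w}
\begin{gathered}
w=m\phi(r_1)+m'\phi(r_2)+c-\frac{mm'}2=\frac mr+\frac{r^2}2+V-h,\\
V=m'\Big(\frac1{r_2}-1+q_1\Big).
\end{gathered}
\end{equation}
The value $c_1$ is the energy of the Lagrange point $L_1$ between the primaries, and $c_2$ is the smaller of the energies of the two outer collinear points. Throughout, $c<c_2$.

\subsection{Birkhoff regularization}

We use elliptic coordinates $q=\sinh^2(\zeta/2)$, $\zeta=\xi+i\eta$, and the time $\tau$ given by $dt=r_1r_2\,d\tau$. Primes on $\zeta,\xi,\eta$ denote $\tau$-derivatives. Then
\[
x:=r_1+r_2=\cosh\xi,\qquad y:=r_2-r_1=\cos\eta .
\]
Put
\[
W=r_1r_2w,\qquad B=2r_1r_2=\tfrac12(\sinh^2\xi+\sin^2\eta),\qquad a=\int_0^\xi B\,d\xi .
\]
These functions are real analytic on $\C$, and $W(0)=m$. Equation \eqref{eq:motion} becomes
\begin{equation}\label{eq:reg}
\xi''=W_\xi+B\eta',\qquad \eta''=W_\eta-B\xi',\qquad |\zeta'|^2=2W,
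\end{equation}
which is the zero energy level of the Lagrangian $\frac12|\zeta'|^2+a\eta'+W$.

For fixed $y\in[-1,1]$, the function $m\phi(r_1)+m'\phi(r_2)$ is strictly convex on the half-line $r_2-r_1=y$, $r_1,r_2>0$. Let $(\alpha,\beta)$ be its minimum point and let $-E$ be the value of $w$ there. This minimum value is a convex function of $y$, and for $y=\pm1$ it is attained at the outer collinear points. Hence
\begin{equation}\label{eq:E}
E\ge c_2-c>0 .
\end{equation}
The bounded part of the Hill region therefore lifts to $\K=\{W\geq0,\ x<\alpha+\beta\}\subset\C$.

Let $\Sigma_c$ be the quotient of $\{(\zeta,\zeta'):\zeta\in\K,\ |\zeta'|^2=2W\}$ by the group generated by $\zeta\mapsto\zeta+2\pi i$ and $\zeta\mapsto-\zeta$. It is compact, and for $c\ne c_1$ it is a manifold. Dividing only by the translations gives the Birkhoff regularization \cite{Bir15}, a double cover of $\Sigma_c$. The collisions with the Earth form the circle $\Lambda=\{\zeta\in2\pi i\Z\}$. The reflection is the time-reversing involution $\varrho(\zeta,\zeta')=(\bar\zeta,-\bar\zeta')$. Its fixed set contains
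\[
\Gamma=\{\eta\in2\pi\Z,\ \xi'=0\}\qquad\text{and}\qquad\Gamma'=\{\xi=0,\ \eta'=0\},
\]
which lie over the ray behind the Earth and over the segment between the primaries. The set $\Lambda\cap\Gamma$ is a single point $x_0$, representing ejection straight towards the Moon.

A \emph{chord} is an orbit segment of positive duration. A symmetric consecutive collision orbit is a chord from $\Lambda$ to $\Lambda$ obtained by joining a chord from $\Lambda$ to $\Fix\varrho$ with its mirror image. A \emph{periodic symmetric collision orbit} is a $\varrho$-invariant periodic orbit that meets $\Lambda$. Orbits are \emph{geometrically distinct} if their images differ.

\begin{remark}\label{rem:mid}
Let $z\in\Fix\varrho\setminus\Lambda$ have a collision with the Earth in its past, the last one at time $-\tau_0$. The orbit of $z$ on $[-\tau_0,\tau_0]$ is then a primitive symmetric consecutive collision orbit. Its interior contains no other point of $\Fix\varrho$, since reflecting at such a point would produce an intermediate collision. So different points $z$ give geometrically distinct orbits.
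\end{remark}

The \emph{action} of an orbit segment is $\A=\int(|\zeta'|^2+a\eta')\,d\tau$. The form $a\,d\eta-q\wedge dq$ is closed and vanishes along the preimage of the axis, which is connected. So it has a primitive $\chi$ that vanishes there, and
\begin{equation}\label{eq:gauge}
\A=\int\big(|\dot q|^2+q\wedge\dot q\big)\,dt+[\chi].
\end{equation}

\subsection{Contact property up to the second critical value}

\begin{proposition}\label{prop:ineq}
For every $c<c_2$, the following holds along all orbits in $\Sigma_c$:
\[
\Delta:=|\zeta'|^2+a\eta'-(\xi'\tanh\xi)'\ \ge\ \eta'^2+\tfrac12(c_2-c)\sinh^2\xi .
\]
\end{proposition}

\begin{proof}
We may assume $\xi\ge0$. Regard $W$ as a function of $(x,y)$. By \eqref{eq:reg},
\begin{equation}\label{eq:Delta}
\Delta=\eta'^2+\xi'^2\tanh^2\xi-W_x\sinh\xi\tanh\xi-(B\tanh\xi-a)\eta'.
\end{equation}
For the last term, we have
\[
2(B\tanh\xi-a)=\tanh\xi\sinh^2\xi-\int_0^\xi\sinh^2-\sin^2\eta\int_0^\xi\tanh^2 .
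\]
This is nonnegative because $(\tanh\cdot\sinh^2)'=\tanh^2+2\sinh^2$. Moreover $\int_0^\xi\sinh^2\ge\sinh^3\xi/(3\cosh\xi)$. Thus
\begin{equation}\label{eq:mag}
0\le B\tanh\xi-a\le\tfrac13\tanh\xi\sinh^2\xi .
\end{equation}
We claim that on $\K$
\begin{equation}\label{eq:pot}
-W_x\ge\frac{\sinh\xi}{2\sqrt2}\sqrt{2W}+\frac{Ex}2 .
\end{equation}
Since $|\eta'|\le\sqrt{2W}$ and $2\sqrt2<3$, the proposition follows from \eqref{eq:E} and \eqref{eq:Delta}--\eqref{eq:pot}.

To prove \eqref{eq:pot}, fix $y$. Exchanging the names of the primaries if necessary, we assume $y\geq0$. The minimum point satisfies
\begin{equation}\label{eq:min}
m(\alpha^{-2}-\alpha)=m'(\beta-\beta^{-2}),\qquad \beta-\alpha=y,
\end{equation}
so $0<\alpha\le1\le\beta\le2$. Put $K=m/\alpha^2+m'/\beta^2=m\alpha+m'\beta$. Jensen's inequality gives $K\ge K^{-2}$, so $K\ge1$. Write $r_1=\alpha-\sigma$ and $r_2=\beta-\sigma$, where $\sigma=(\alpha+\beta-x)/2>0$. Expanding $\phi$ at $\alpha$ and $\beta$ gives the identity
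\[
W=\sigma^2N-Er_1r_2,\qquad N=\frac{r_1r_2}2+\frac{mr_2}{\alpha^2}+\frac{m'r_1}{\beta^2}.
\]
As $N_x=(x+2K)/4$, we obtain
\[
-W_x=\frac\sigma4(N+F)+\frac{Ex}2,\qquad F=3N-\sigma(x+2K).
\]
It suffices to show $F\ge x^2-1$, for then $\sigma(N+F)\ge2\sigma\sqrt N\sinh\xi\ge2\sqrt W\sinh\xi$.

Since $x\le3$ and $\sigma\le(3-x)/2$,
\[
F_x=\tfrac54(x+2K)-\sigma\ge\tfrac74x+1\ge2x .
\]
It remains to check $F\ge0$ at $x=1$. There $r_1=p:=(1-y)/2$, $r_2=1-p$ and $\sigma=\beta-1+p$, so
\[
F=\tfrac32p(1-p)+(K-1)p+\Big[\frac{3my}{\alpha^2}-(\beta-1)(1+2K)\Big].
\]
The bracket vanishes if $y=0$. If $y>0$, solving \eqref{eq:min} for the masses gives
\[
\frac{my}{\alpha^2}=\frac{\beta^3-1}S,\qquad K=\frac{\alpha^2+\alpha\beta+\beta^2}S,\qquad S=\alpha^2\beta^2+\alpha+\beta .
\]
Both $S$ and $\alpha^2+\alpha\beta+\beta^2$ are at most $1+\beta+\beta^2$, because $\alpha\le1$. Hence the bracket is nonnegative.
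\end{proof}

\begin{corollary}\label{cor:contact}
For every $c<c_2$ with $c\ne c_1$, the hypersurface $\Sigma_c$ is of contact type. The duration of a chord with endpoints in $\Lambda\cup\Gamma\cup\Gamma'$ is bounded in terms of its action, and this action is positive.
\end{corollary}

\begin{proof}
The form $\lambda=\xi'd\xi+(\eta'+a)\,d\eta-d(\xi'\tanh\xi)$ descends to $\Sigma_c$. It is a primitive of the symplectic form, and its value on the vector field of \eqref{eq:reg} is $\Delta$. An orbit on which $\Delta$ vanishes over a time interval has $\xi=\eta'=0$ there. It is thus an equilibrium, which forces $c=c_1$. Hence the integral of $\Delta$ over orbit segments of duration one has a positive minimum, and the average of the pullbacks of $\lambda$ by the flow over $[0,1]$ is a contact form. Finally, $\xi'\tanh\xi$ vanishes on $\Lambda\cup\Gamma\cup\Gamma'$, so the chords in question have $\A=\int\Delta\,d\tau$.
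\end{proof}

\section{The Action Spectrum of Collision Chords}

In this section we bound the gaps between the actions of chords from $\Lambda$ to $\Gamma$ and compare the bound with the smallest such action.

\subsection{Minimax values and spectral gaps}

Modify $W$ and $a$ outside a neighborhood of $\K$, keeping their symmetries, so that $W<0$ off $\K$, and $W=-1$, $a=0$ for large $|\xi|$. For small $k\ge0$ and $\gamma\in H^1([0,1],\C)$, set
\[
J_k(\gamma)=\int_\gamma\sqrt{2(W+k)}\,|d\zeta|+\int_\gamma a\,d\eta
\]
if $W+k\ge0$ along $\gamma$, and $J_k(\gamma)=-\infty$ otherwise. We write $J=J_0$. The functional $J_k$ is even, additive under concatenation, and upper semicontinuous in $(k,\gamma)$. Likewise $J$ is upper semicontinuous in $(c,\gamma)$. We also have
\begin{equation}\label{eq:inf}
J_k(\gamma)=\inf_{\rho}\int_0^1\Big(\frac{|\dot\gamma|^2}{2\rho}+\rho\,(W(\gamma)+k)\Big)dt+\int_\gamma a\,d\eta,
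\end{equation}
where $\rho$ ranges over positive continuous functions.

For a line $\mathcal L\in\{\R,i\R\}$, let $\mathcal H_{\mathcal L}$ be the Hilbert space of $H^1$-paths from $0$ to $\mathcal L$. A \emph{sweepout} is a continuous odd map $\Theta:\R\times[-1,1]\to H^1([0,1],\C)$ with two properties:
\begin{itemize}
\item $\Theta(v,l)$ starts at $v$ and ends on $\R$;
\item for some $\delta>0$, it meets $\{W\le-\delta\}$ whenever $|l|=1$ or $|v|\geq1/\delta$.
\end{itemize}
Its \emph{height} is the finite number $\sup J\circ\Theta$. Sweepouts exist. For instance, take the clockwise half circles
\begin{equation}\label{eq:circles}
t\mapsto v-b+be^{-i\pi t},\qquad b=lb_0,
\end{equation}
with $b_0$ large. The largest modulus on such a half circle is $|v-b|+|b|$, and it is attained at a real endpoint.

\begin{proposition}\label{prop:gap}
Let $c<c_2$ and $c\ne c_1$.
\begin{enumerate}
\item[(a)] If $f:[-1,1]\to\mathcal H_{\mathcal L}$ is continuous and odd and $f(1)$ leaves $\K$, then there is a chord of action at most $\sup J\circ f$ from $\Lambda$ to $\Gamma$ (for $\mathcal L=\R$) or to $\Gamma'$ (for $\mathcal L=i\R$).
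\item[(b)] If there is a sweepout of height $e$, then every interval $[A,A+e]$ with $A>0$ contains the action of a chord from $\Lambda$ to $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal F_n(k)$ be the set of continuous odd maps $f:D^n\to\mathcal H_{\mathcal L}$ with $J_k\circ f=-\infty$ on $\partial D^n$, and put
\[
b_n(k)=\inf_{f\in\mathcal F_n(k)}\sup J_k\circ f .
\]
This is nondecreasing in $k$. In (a) we use only $n=1$.

\emph{Step 1: Upper bounds.} Let $\mathcal L=\R$, let $\Theta$ have height $e$, and put $e_k=\sup J_k\circ\Theta$. Then $\limsup_{k\to0}e_k\le e$. For small $k$ and $f\in\mathcal F_n(k)$, the concatenation
\[
(z,l)\mapsto f(z)*\Theta\big(f(z)(1),l\big),\qquad (z,l)\in D^n\times[-1,1]\cong D^{n+1},
\]
belongs to $\mathcal F_{n+1}(k)$. Also $\Theta(0,\cdot)\in\mathcal F_1(k)$. Hence $b_1(k)\le e_k$ and $b_{n+1}(k)\le b_n(k)+e_k$.

\emph{Step 2: Lower bounds.} There is a disk $\{|\zeta|\le\delta_0\}\subset\K$ in which $J_k\ge\frac12\sqrt m\cdot\text{length}$. Each $f\in\mathcal F_n(k)$ has $f(0)=0$, so it contains a path with $\max|\gamma|=\delta_0$. Thus $b_n(k)\ge\frac12\sqrt m\,\delta_0$.

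Given $R>0$, choose an integer $N\ge R/\delta_0$. Let $\Pi(\gamma)\in\C^N$ list the points of $\gamma$ at the fractions $1/N,\dots,N/N$ of its length. The map $\Pi$ is continuous and odd. A path with $\Pi(\gamma)=0$ and length at most $R$ lies in the above disk.

Let $n>2N$ and $f\in\mathcal F_n(k)$. Suppose that no zero of $\Pi\circ f$ has length exactly $R$. The zeros of length less than $R$ then form a compact symmetric set that contains $0$ and is disjoint from $\partial D^n$ and from the other zeros. So $\Pi\circ f$ does not vanish on the boundary of a small symmetric neighborhood of this set, contrary to the Borsuk--Ulam theorem. Therefore $b_n(k)\ge\frac12\sqrt m\,R$, and $b_n(k)\to\infty$ as $n\to\infty$.

\emph{Step 3: Critical values.} On $\mathcal H_{\mathcal L}\times(0,\infty)$ consider the functional $\A_k(\gamma,T)$ given by the expression in \eqref{eq:inf} with $\rho\equiv T$. Its critical points are the solutions of the Euler--Lagrange equation of duration $T$ with $|\zeta'|^2=2(W+k)$ that start at $0$ and meet $\mathcal L$ orthogonally. The critical value is their action.

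Since $\A_k$ is $\|\dot\gamma\|^2/2T$ plus lower order terms, it satisfies the Palais--Smale condition when $T$ ranges in a compact subset of $(0,\infty)$, see \cite{Abb13,Ass16}. If $\A_k$ stays in a compact subset of $(0,\infty)$ and $T\to0$, then $\|\dot\gamma\|=O(\sqrt T)$ and $\partial_T\A_k\to-\infty$.

Suppose that $b_n$ is differentiable at $k$. We show that $b=b_n(k)$ is a critical value of $\A_k$. For small $\delta>0$, pick $f\in\mathcal F_n(k+\delta)$ with $\sup J_{k+\delta}\circ f<b_n(k+\delta)+\delta$. The expression in \eqref{eq:inf} is convex in $\rho$, so an even partition of unity gives a continuous even choice of $\rho$ over $D^n$. Reparametrizing accordingly, we obtain a family $(\gamma_z,T_z)$, with $\gamma$ odd and $T$ even, on which $\A_{k+\delta}<b_n(k+\delta)+\delta$, and $\A_{k+\delta}<0$ over $\partial D^n$. Since $\A_{k+\delta}-\A_k=\delta T$, every member with $\A_k\ge b-\delta$ has $T\le T_*:=b_n'(k)+3$.

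Apply the time-one flow of $-\nabla\A_k/(1+\|\nabla\A_k\|^2)^{1/2}$, cut off between the levels $b/4$ and $b/2$. This flow is equivariant, does not reach $T=0$, fixes the boundary of the family, and changes $T$ by at most one. If $b$ were not a critical value, the gradient would be bounded away from zero near the level $b$ on $\{T\le T_*+1\}$. For small $\delta$ the whole family would then be pushed below $b$. As $J_k\le\A_k$, this contradicts the definition of $b$.

\emph{Step 4: The limit $k\to0$.} Choose $k_j\downarrow0$ at which all $b_n$ are differentiable. In case (b), Steps 1 and 2 show that the first $b_n(k_j)\ge A$ lies in $[A,A+e_{k_j}]$. In case (a), use $b_1(k_j)\in[\frac12\sqrt m\,\delta_0,\sup J_{k_j}\circ f]$. The integral of the right-hand side of \eqref{eq:Delta} over orbit segments of duration one has a positive lower bound on the level $k=0$, and hence on nearby levels. So the critical points from Step 3 have bounded duration, and a subsequence converges to the required chord.
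\end{proof}

\subsection{A lower bound for the action}

Let $D=r\partial_r$. For $r<1$ we have $V=m'\sum_{n\ge2}r^nP_n(\cos\theta)$, where the $P_n$ are the Legendre polynomials and $\theta$ is the angle from the direction of the Moon. On the segment between the primaries, $w$ equals
\[
w_0(r)=\frac mr+Q(r)-h,\qquad Q(r)=\frac{r^2}2+\frac{m'r^2}{1-r}.
\]
Since $|P_n|\le1$,
\begin{equation}\label{eq:leg}
D^jw\le D^jw_0\qquad(j=0,1,2),
\end{equation}
and $w<w_0$ off the segment. The convex function $w_0$ has its minimum $c-c_1$ at the distance $d$ of $L_1$. In particular $Dw<0$ for $r<d$.

For $c\le c_1$, let $r_0\le d$ be the first zero of $w_0$. Then $2Q(r_0)\le DQ(r_0)\le m/r_0$, so
\begin{equation}\label{eq:r0}
m/h<r_0\le 3m/(2h).
\end{equation}
We set
\[
\kappa=\frac{m^2}{h^3},\qquad r_*=\frac m{h(1+\kappa/2)},\qquad s_0=\pi\sqrt{mr_*/2}.
\]

\begin{lemma}\label{lem:G}
If $c\le c_1$, then $G:=(Dw)^2+4w^2-2wD^2w$ is positive on $\{0<r<d,\ w\ge0\}$.
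\end{lemma}

\begin{proof}
Fix $q$ in this set, and subtract a nonnegative constant from $w_0$ to get a function $w_*$ with $w_*(r)=w(q)$. By \eqref{eq:leg}, $G(q)\ge G_*(r)$, where $G_*$ is formed from $w_*$. We have
\[
DG_*=-2w_*(D^3-4D)w_* .
\]
Here $(D^3-4D)w_*>0$, since this operator multiplies $r^n$ by $n^3-4n$, which is $3$ for $n=-1$ and nonnegative for $n=0$ and $n\ge2$. So $G_*$ decreases strictly up to the first zero of $w_*$, which lies in $[r,d]$. At this zero $G_*=(Dw_*)^2$, and this is positive if the zero is $r<d$ itself.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $c\le c_1$ and $s<s_0(c)$. Every chord from $\Lambda$ to $\Gamma$ has action greater than $s$, and every chord from $\Lambda$ to $\Lambda$ has action greater than $2s$. If $c=c_1$, the same holds for all energies sufficiently close to $c_1$.
\end{lemma}

\begin{proof}
We have $V+m'r^2/2=m'(\phi(r_2)-\frac32)\ge0$. Hence $w\ge r^2/2+m/r-m/r_*$ for $r\le r_*$, and the Cauchy--Schwarz inequality gives
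\[
\sqrt{2w}\,|dq|+q\wedge dq\ge\sqrt{2m(1/r-1/r_*)}\,|dr|
\]
there. So every path in $\{r\le r_*\}$ that starts at $0$ and touches $\{r=r_*\}$ satisfies
\begin{equation}\label{eq:calib}
I:=\int\sqrt{2w}\,|dq|+q\wedge dq\ \ge\ s_0 .
\end{equation}

Choose $R\in(r_0,d)$ if $c<c_1$, and $R<d$ close to $d$ if $c=c_1$. Then $G>0$ on $\{r\le R,\ w\ge0\}$. By compactness this persists for nearby energies, since $r^2G\to3m^2$ as $r\to0$. This set is star-shaped. For $F(u)=u\,w(\sqrt u\,q)$ one computes $4(F'^2-2FF'')=G(\sqrt u\,q)$, so $\sqrt F$ is concave as long as $\sqrt u\,q$ stays in the set.

Let $q:[0,t_1]\to\{r\le R\}$ be a solution starting at collision, and let $u=r_*^2/\max|q|^2$. Estimating $\sqrt F$ by its tangent at $1$, and using $|\dot q|^2=2w$, we get
\[
I(\sqrt u\,q)\le I(q)+(u-1)\int_0^{t_1}\big(w+\tfrac12Dw+q\wedge\dot q\big)\,dt .
\]
By \eqref{eq:motion},
\begin{equation}\label{eq:virial}
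\tfrac d{dt}\langle q,\dot q\rangle=2w+Dw+2q\wedge\dot q,
\end{equation}
and $\langle q,\dot q\rangle$ vanishes at collisions. Together with \eqref{eq:calib}, this yields
\begin{equation}\label{eq:leg2}
I(q)\ge s_0-\tfrac12(u-1)\langle q,\dot q\rangle(t_1).
\end{equation}

Suppose that a chord stays in $\{r<R\}$, as is automatic for $c<c_1$. If it ends on $\Gamma$, then \eqref{eq:gauge} and \eqref{eq:leg2} give $\A\ge s_0$. If it ends on $\Lambda$, split it at a maximum of $r$ and reflect the second piece to get $\A\ge2s_0$.

Otherwise, cut the chord at the first time $r=R$, and in the second case also at the last such time. As $R\to d$ and the energy tends to $c_1$, the cut points tend to $L_1$ and the velocities there tend to zero. So $\chi$, $\langle q,\dot q\rangle$ and $\xi'\tanh\xi$ are $o(1)$ at these points. Each of the pieces cut off at a collision end has action at least $s_0-o(1)$, by \eqref{eq:leg2} with $u<1$. The remaining piece has action at least $-o(1)$ by Proposition \ref{prop:ineq}.
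\end{proof}

\subsection{An upper bound for the gaps}

\begin{lemma}\label{lem:upper}
For $c\le c_1$ there is a sweepout of height less than $2s_0$.
\end{lemma}

\begin{proof}
Put $\rho_0=hr_0/m\in(1,\frac32]$ and $\kappa'=(\rho_0-1)/\rho_0^3\le\frac4{27}$. Since $Q(r)/r^2$ is increasing and $Q(r_0)=h(1-1/\rho_0)$, we have
\[
Q(r)\le\kappa'h\,(hr/m)^2\quad(r\le r_0),\qquad \kappa'=\kappa\Big(\frac12+\frac{m'}{1-r_0}\Big).
\]
Moreover $m'/(1-d)\le2$. This is clear for $d\le\frac12$. For $d\geq\frac12$ it follows from $w_0'(d)=0$, which gives $m'/(1-d)^2=m/d^2-d+m'\le4$. Thus $\kappa/2\le\kappa'\le5\kappa/2$, and in particular $\kappa\le\frac8{27}$. The numbers $g=\sqrt{2\kappa}$ and $\omega=3\kappa'/(2g)$ therefore satisfy
\begin{equation}\label{eq:par}
g<0.77,\qquad \omega g\le\tfrac29,\qquad \omega\le\tfrac{15}8g,\qquad\text{and hence}\quad\omega<\tfrac23 .
\end{equation}

Introduce a complex coordinate $u$ by $q=(m/h)u^2$. On the disk $|u|^2\le\rho_0$ we have $\zeta=2\operatorname{arsinh}(\sqrt{m/h}\,u)$. Extend this to a smooth odd map $\C\to\C$ that restricts to a diffeomorphism of $\R$. Take the half circles \eqref{eq:circles} in the $u$-plane with $b_0=\sqrt{\rho_0}$, and carry them to the $\zeta$-plane. Real points with $u^2\ge\rho_0$ are mapped outside $\K$. So we obtain a sweepout, and we only need to estimate $J$ on half circles that lie in $\K$ and in this disk.

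By \eqref{eq:leg}, on such a half circle
\[
\frac{\sqrt h}m\,J\le\int\sqrt{8(1-|u|^2+\omega g|u|^4)}\,|du|+2\sqrt\kappa\int|u|^2u\wedge du,
\]
where we used $\kappa'|u|^6\le\omega g|u|^4$. Let $X=(v-b)^2$ and $Y=b^2$, so that $X,Y\le\frac32$. The averages of $|u|^2$ and $|u|^4$ over the half circle are $X+Y$ and $X^2+4XY+Y^2$. By Stokes' theorem, the last integral is $-\pi Y(2X+Y)$. The Cauchy--Schwarz and arithmetic-geometric mean inequalities now give, for every $\nu>0$,
\[
\frac{\sqrt h}{\sqrt2\pi m}\,J\le\nu Y+\frac{1-X-Y+\omega g(X^2+4XY+Y^2)}\nu-gY(2X+Y).
\]
Choose $\nu\in[1,2]$ with $\nu-1/\nu=\vartheta:=(1-\omega)g$. By \eqref{eq:par}, the terms containing $X$ sum to at most
\[
X\Big(\frac{-1+\omega gX}\nu+(4\omega-2)gY\Big)\le X\big(-\tfrac13+\tfrac13\big)=0 .
\]
The other terms sum to at most
\[
\frac1\nu+\vartheta(Y-Y^2)\le\sqrt{1+\vartheta^2/4}-\frac\vartheta4\le1-\frac{2\vartheta-\vartheta^2}8 .
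\]
On the other hand,
\[
\frac{\sqrt h}{\sqrt2\pi m}\,2s_0=(1+g^2/4)^{-1/2}\ge1-\frac{g^2}8 .
\]
So it remains to check that $2\vartheta-\vartheta^2>g^2$. For $g\le\frac12$ this follows from $g/3\le\vartheta\le1$. For $\frac12\le g\le0.77$ we use $\vartheta\ge g-\frac29$, which gives
\[
2\vartheta-\vartheta^2-g^2\ge-2g^2+\tfrac{22}9g-\tfrac{40}{81}.
\]
This concave function is positive at both ends of the interval.
\end{proof}

\begin{proposition}\label{prop:key}
There is $\epsilon\in(0,c_2-c_1)$ such that for every $c<c_1+\epsilon$ some $s>0$ has the following properties.
\begin{enumerate}
\item[(a)] Chords from $\Lambda$ to $\Gamma$ have action greater than $s$, and chords from $\Lambda$ to $\Lambda$ have action greater than $2s$.
\item[(b)] There is a sweepout of height $e<2s$.
\item[(c)] For both lines $\mathcal L$ there is a family $f$ as in Proposition \ref{prop:gap}(a) with $\sup J\circ f<2s$.
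\end{enumerate}
\end{proposition}

\begin{proof}
Let $c\le c_1$. For (c), take the segments along $\mathcal L$ that start at $0$ and grow until $r=r_0$. For $\mathcal L=i\R$, continue the family by adding a short spike in the $\xi$-direction at the endpoint. The spike leaves $\K$ at once. Extend the families oddly. Since $w\le m/r-m/r_0$ for $r\le r_0$, we get $J\le\pi\sqrt{mr_0/2}$. This is less than $2s_0$, by \eqref{eq:r0} and $\kappa\le\frac8{27}$.

By Lemmas \ref{lem:lower} and \ref{lem:upper}, any $s$ slightly smaller than $s_0$ has all three properties. For $c$ slightly above $c_1$, keep the number $s$ and the families chosen at $c_1$. Then (a) persists by Lemma \ref{lem:lower}, and (b) and (c) persist by upper semicontinuity.
\end{proof}

\section{Consecutive Collision Orbits}

We first study the orbits that return to $\Lambda$, and then deduce Theorem A.

\subsection{Returns to collision}

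The ejection orbits are the solutions of \eqref{eq:reg} with $\zeta(0)=0$ and $\zeta'(0)=\sqrt{2m}\,e^{i\varphi}$. They depend analytically on $\varphi$ and $c$. Let $p$ be one of these two parameters, keep the other fixed, and put
\[
Z=\{(p,\tau):\tau>0,\ \zeta_p(\tau)\in2\pi i\Z\}.
\]
At a collision $\zeta'\ne0$. Hence, near a point of $Z$, one of the two real equations defines an analytic graph $\tau=\tau(p)$, and the other is an analytic condition on $p$. So each point of $Z$ is either isolated, or $Z$ is an analytic graph near it. Return times are locally bounded away from zero, so such a graph can be continued unless $\tau(p)\to\infty$.

By the first variation formula, the action is constant along a graph if $p=\varphi$. If $p=c$, then
\begin{equation}\label{eq:dA}
d\A/dc=T,
\end{equation}
where $T>0$ is the duration in the original time $t$.

\begin{lemma}\label{lem:sparse}
Let $c<c_2$ and $c\ne c_1$. If some ejection orbit does not return to $\Lambda$, then only finitely many chords from $\Lambda$ to $\Lambda$ have action below any given bound.
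\end{lemma}

\begin{proof}
Otherwise, by Corollary \ref{cor:contact}, the set $Z$ for $p=\varphi$ has a non-isolated point. The action is constant on the graph through it, so the duration is bounded. The graph thus extends over all $\varphi$, and every ejection orbit returns.
\end{proof}

The \emph{axial orbit} is the orbit of $x_0$, that is, $\varphi=\pi/2$. Let $\mathcal C$ be the set of energies $c<c_2$ for which it returns to $\Lambda$.

\begin{proposition}\label{prop:count}
The set $\mathcal C\cap(-\infty,c_1)$ is countable. If the axial orbit at energy $c_1$ does not converge to $L_1$, then $\mathcal C$ is countable.
\end{proposition}

\begin{proof}
If the set in question is uncountable, then $Z$ for $p=c$ contains a graph over an interval of such energies. Continue it towards lower energies. By \eqref{eq:dA}, the action stays bounded above.

Suppose that $\tau(c)\to\infty$ as $c\downarrow c_->-\infty$. By Proposition \ref{prop:ineq}, the axial orbit at energy $c_-$ has $\int_0^\infty(\eta'^2+\sinh^2\xi)\,d\tau<\infty$. Its $\omega$-limit set then consists of equilibria. So $c_-=c_1$ and the orbit converges to $L_1$, which is excluded in both cases. The graph therefore extends to $c\to-\infty$, that is, to $h\to\infty$.

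In this limit $r=O(h^{-1})$ by \eqref{eq:r0}, and $q\wedge\dot q=O(h^{-1/2})$. Integrating \eqref{eq:virial} over the chord and using \eqref{eq:gauge}, we find
\begin{equation}\label{eq:asym}
\int_0^T\frac mr\,dt=2hT\big(1+O(h^{-3/2})\big),\qquad \A=2hT\big(1+O(h^{-3/2})\big).
\end{equation}
Since $d\A/dh=-T$, the quantity $\A\sqrt h$ has a positive limit. So $T$ is of exact order $h^{-3/2}$.

Put $\mathbf x=e^{it}q$. Then $\ddot{\mathbf x}=-m\mathbf x/r^3+e^{it}\nabla V$ with $\nabla V=O(r)$. The angular momentum $\ell=\mathbf x\wedge\dot{\mathbf x}$ vanishes at collisions, and
\begin{equation}\label{eq:torque}
\dot\ell=q\wedge\nabla V=-m'q_2(1-r_2^{-3})=-m'q_2\big(3q_1+O(r^2)\big).
\end{equation}
Thus $\ell=O(h^{-7/2})$. The Runge--Lenz vector $\mathbf R=-i\ell\dot{\mathbf x}-m\mathbf x/r$ is continuous through collisions, and $\mathbf R(0)=m$. Its derivative is
\[
\dot{\mathbf R}=-i\dot\ell\,\dot{\mathbf x}-i\ell e^{it}\nabla V=O(h^{-3/2}),
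\]
so $\mathbf R=m+O(h^{-3})$. As $r|\dot{\mathbf x}|=O(h^{-1/2})$, it follows that $q=-re^{-it}+O(h^{-4})$. Inserting this into \eqref{eq:torque} gives
\[
\dot\ell=3m'r^2t\,(1+o(1))+O(h^{-5}).
\]
By the first formula in \eqref{eq:asym}, $r\ge m/(5h)$ during at least half of the time. The integral of the first term is therefore at least a positive constant times $h^{-5}$, whereas the integral of the error is $O(h^{-13/2})$. Hence $\ell(T)>0$ for large $h$, and the chord cannot end in a collision. This is a contradiction.
\end{proof}

The case left open in Proposition \ref{prop:count} can be settled directly.

\begin{proposition}\label{prop:neck}
Suppose that the axial orbit at energy $c_1$ converges to $L_1$. Then, for every $c>c_1$ sufficiently close to $c_1$, there are infinitely many geometrically distinct primitive symmetric consecutive collision orbits.
\end{proposition}

\begin{proof}
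The point $L_1$ is a saddle-center. By the theorem of Moser and R\"ussmann \cite{Mos58,Rus64}, there are analytic symplectic coordinates $(x_1,y_1,x_2,y_2)$ near it in which the Hamiltonian is a function
\[
c_1+\lambda_1I_1+\lambda_2I_2+O(I_1^2+I_2^2)
\]
of $I_1=x_1y_1$ and $I_2=\frac12(x_2^2+y_2^2)$, with $\lambda_1\ne0$ and $\lambda_2>0$. Let the $x_1$-axis be the stable direction. For $c$ slightly above $c_1$, the set $\{x_1=y_1=0\}$ meets the energy level in the Lyapunov orbit. This orbit is hyperbolic with positive multipliers, and its local stable manifold is $\{y_1=0\}$.

For $(\varphi,c)$ near $(\pi/2,c_1)$, the ejection orbit crosses a section $\{x_1=\delta\}$, $\delta\ne0$, at a point $(y_1,x_2,y_2)$ that depends analytically on $(\varphi,c)$ and is $0$ at $(\pi/2,c_1)$. At $\varphi=\pi/2$ we thus have $I_2=O((c-c_1)^2)$, and so $\lambda_1I_1>0$ for $c$ slightly above $c_1$.

Since the flow is nowhere tangent to $\Lambda$, a fixed $\varphi_1\ne\pi/2$ close to $\pi/2$ gives a nonzero point at energy $c_1$. This point has $I_2>0$ and $\lambda_1I_1<0$, and the latter inequality persists for $c$ near $c_1$. Hence the analytic function $y_1(\varphi)$ changes sign. In other words, an arc of ejection orbits crosses the stable manifold of the Lyapunov orbit.

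The Lyapunov orbit is the only small periodic orbit near $L_1$ on its level. It is therefore $\varrho$-invariant and contains a point $z\in\Fix\varrho$. On a $\varrho$-invariant local section at $z$, the involution is a reflection that exchanges the stable and unstable curves. Our arc flows to an arc in this section crossing a stable branch. That branch and its mirror image bound a quadrant which contains one half of the curve $\Fix\varrho$, and the arc has a piece in this quadrant that ends on the branch. By the Hartman--Grobman theorem, all high iterates of this piece meet $\Fix\varrho$ at points that differ from $z$ and tend to $z$. Now apply Remark \ref{rem:mid}.
\end{proof}

\subsection{Existence and multiplicity}

\begin{corollary}\label{cor:alt}
Let $c<c_2$ and $c\ne c_1$. Then $\Sigma_c$ carries a periodic symmetric collision orbit or infinitely many geometrically distinct symmetric consecutive collision orbits.
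\end{corollary}

\begin{proof}
By Proposition \ref{prop:gap}(b), there are chords from $\Lambda$ to $\Gamma$ of arbitrarily large action. Join each to its mirror image. If none of these lies on a periodic orbit, they are embedded arcs, and arcs of different action have different images.
\end{proof}

From now on $\epsilon$ is as in Proposition \ref{prop:key}, decreased if necessary so that Proposition \ref{prop:neck} applies on $(c_1,c_1+\epsilon)$ whenever its hypothesis holds.

\begin{corollary}\label{cor:two}
For every $c<c_1+\epsilon$ with $c\ne c_1$, there are at least two geometrically distinct primitive symmetric consecutive collision orbits.
\end{corollary}

\begin{proof}
Propositions \ref{prop:gap}(a) and \ref{prop:key}(c) give chords of action less than $2s$ from $\Lambda$ to $\Gamma$ and from $\Lambda$ to $\Gamma'$. By Proposition \ref{prop:key}(a) and the positivity of the action, neither meets $\Lambda$ at a positive time. Since $\Gamma\cap\Gamma'=\emptyset$, Remark \ref{rem:mid} yields two distinct orbits.
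\end{proof}

\begin{corollary}\label{cor:inf}
For every $c<c_1+\epsilon$ with $c\notin\mathcal C\cup\{c_1\}$, there are infinitely many geometrically distinct primitive symmetric consecutive collision orbits. Consequently, this conclusion holds for all but countably many $c<c_1+\epsilon$.
\end{corollary}

\begin{proof}
The second statement follows from the first and Propositions \ref{prop:count} and \ref{prop:neck}.

For the first, let $\mathcal Y\subset\Gamma$ be the set of endpoints of chords from $\Lambda$ to $\Gamma$. Since $c\notin\mathcal C$, the axial orbit has no other collision with the Earth in the future, and by symmetry none in the past. Thus $\mathcal Y\cap\Lambda=\emptyset$. By Remark \ref{rem:mid}, it suffices to show that $\mathcal Y$ is infinite. Assume that it is finite.

For $z\in\mathcal Y$, let $\mathcal S_z\subset\R$ be the set of signed actions of the orbit segments from $z$ to its past and future points on $\Lambda$. By reversibility $\mathcal S_z=-\mathcal S_z$, and the positive elements of $\mathcal S_z$ are exactly the actions of the chords from $\Lambda$ to $z$. By Proposition \ref{prop:key}(a), $\mathcal S_z\cap[-s,s]=\emptyset$.

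If the orbit of $z$ is periodic, with action $A_z>0$ over one period, then $\mathcal S_z+A_z=\mathcal S_z$. Hence no element of $\mathcal S_z$ lies within distance $s$ of $A_z\Z$.

If the orbit of $z$ is not periodic, its successive collisions bound pairwise different chords from $\Lambda$ to $\Lambda$. By Lemma \ref{lem:sparse}, $\mathcal S_z$ is finite or its gaps tend to infinity. The union of these finitely many sets has density zero, so it misses arbitrarily long intervals in $(0,\infty)$.

Choose $\delta>0$ with $e<2(s-\delta)$. The numbers $A$ that lie within $\delta$ of $A_z\Z$ for all periodic $z\in\mathcal Y$ form a relatively dense subset of $\R$, by the recurrence of linear flows on tori. We can therefore choose such an $A>s$ for which $[A-s,A+s]$ also misses $\mathcal S_z$ for every non-periodic $z\in\mathcal Y$. Then no chord from $\Lambda$ to $\Gamma$ has its action in $(A-s+\delta,A+s-\delta)$. This interval is longer than $e$, which contradicts Proposition \ref{prop:gap}(b).
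\end{proof}

\begin{remark}\label{rem:end}
For $c<c_1$ the orbits in Corollary \ref{cor:inf} have no intermediate collision at all. For $c>c_1$ some of them may pass through the Moon. Their midpoints are not collisions, so the part between the two collisions nearest to the midpoint is a symmetric consecutive collision orbit of the unregularized problem. We thus obtain infinitely many of these as well, although above $c_1$ the argument does not say to which primary they belong.
\end{remark}

\end{document}
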